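\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\HH}{H}
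\DeclareMathOperator{\Mo}{M}
\DeclareMathOperator{\No}{N}

\title{Chow quotients of homogeneous varieties and their Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Grassmannians, and which rational homogeneous varieties of simple groups of rank at least seven, have a Mori dream space as their Chow quotient by a maximal torus. In particular, the Cox ring of Kapranov's moduli space of six lines in the plane is not finitely generated.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

When the Cox ring of a projective variety is finitely generated, its birational geometry is governed by a finite amount of convex geometry. Hu and Keel \cite{HK} called these varieties Mori dream spaces. Rational homogeneous varieties are examples, and so are their GIT quotients by tori.

A torus action also has a quotient that depends on no linearization, the Chow quotient \cite{Kap,KSZ}. For the maximal torus acting on the Grassmannian $\Gr(k,n)$, Kapranov showed that one gets $\Mbar_{0,n}$ if $k=2$. For general $k$ one gets, up to normalization, the main component $X(k,n)$ of the moduli space of stable arrangements of $n$ hyperplanes in $\PP^{k-1}$ \cite{HKT}. Hu and Keel asked whether $\Mbar_{0,n}$ is a Mori dream space, and B\"aker, Hausen and Keicher \cite{BHK} raised the same question for Chow quotients of Mori dream spaces in general.

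The case of $\Mbar_{0,n}$ is now settled. The answer is positive for $n\le 6$ \cite{HK,Cas}. It was shown to be negative for $n\ge134$ by Castravet and Tevelev \cite{CT}, then for $n\geq 13$ \cite{GK}, $n\ge 10$ \cite{HKL} and $n\ge 8$ \cite{Mul}, and finally for $n=7$ by Braun \cite{Braun}.

Less is known for other homogeneous varieties. The Chow quotients of quadrics and of $\PP(T_{\PP^n})$ are projective spaces \cite{OS}, and those of the complete flag varieties of types $\mathrm A_3$ and $\mathrm C_2$ are Mori dream spaces \cite{BOS,BS}. In the other direction, Braun's theorem rules out every Chow quotient with a contraction onto $\Mbar_{0,7}$. The natural contractions, however, give no information on $X(3,6)$, $X(3,7)$ or $X(4,8)$. They also miss five infinite series of isotropic Grassmannians, among them all Lagrangian Grassmannians and spinor varieties.

Our first result answers the question of Hu and Keel for hyperplane arrangements in every dimension.

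\begin{theorem}\label{thm:grass}
If $3\le k\le n-3$, then $X(k,n)$ is not a Mori dream space. Hence, for $2\le k\le n-2$, the variety $X(k,n)$ is a Mori dream space if and only if $k\in\{2,n-2\}$ and $n\le 6$.
\end{theorem}

Our main result treats all but finitely many homogeneous varieties of simple groups.

\begin{theorem}\label{thm:main}
Let $G$ be a simple group of rank at least seven, $P\subsetneq G$ a parabolic subgroup, and $X$ the normalized Chow quotient of $G/P$ by a maximal torus of $G$. The following are equivalent:
\begin{enumerate}
\item $X$ is a Mori dream space;
\item $X$ is toric;
\item $G/P$ is a projective space $\mathrm A_n(1)$, $\mathrm A_n(n)$, $\mathrm C_n(1)$, a quadric $\mathrm B_n(1)$, $\mathrm D_n(1)$, or $\PP(T_{\PP^n})=\mathrm A_n(1,n)$.
\end{enumerate}
\end{theorem}

Some bound on the rank is needed, as $\Mbar_{0,6}$ shows. We settle several cases of rank five and six along the way, but we do not classify the finitely many varieties of rank at most six.

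The proofs do not require a description of $X$. We use the contractions of $X$ onto the combinatorial quotients of the invariant affine charts of $G/P$, found in type $\mathrm A_3$ by Barban, Occhetta and Sol\'a Conde \cite{BOS} and in general by Occhetta and Sol\'a Conde \cite{OS}. These quotients are toric, and each ray of their fans gives a prime divisor of $X$. We show that the function field of $X(3,6)$ is that of an elliptic curve of positive rank over a smaller field. Ten points of this curve yield an algebra that is not finitely generated. Given a suitable copy of $\Gr(3,6)$ in $G/P$, we lift the ten points to rays of the above fans. Finite generation of the Cox ring of $X$ would then force finite generation of that algebra. No morphism from $X$ to $X(3,6)$ is needed.

The idea that an infinite Mordell--Weil group obstructs finite generation is well known, see \cite{Tot,HLTU}. A related argument with a fibration in curves is used by Mullane \cite{Mul}.

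\medskip
\noindent{\bf Outline.}
Section \ref{sec:prelim} collects the background on Cox rings and Chow quotients. In Section \ref{sec:val} we study the valuations of $G/P$ that define divisors on $X$, and give two ways of producing them. The elliptic curve is constructed in Section \ref{sec:curve}. Section \ref{sec:crit} contains the lifting argument and the proof of Theorem \ref{thm:grass}. In Section \ref{sec:class} we apply that argument to the other classical groups and to the exceptional ones, and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All varieties are complex, unless another field is specified. A \emph{contraction} is a surjective morphism of normal projective varieties with connected fibers. Valuations take values in $\Q$ and are trivial on $\C$. Given a domain $A$ and valuations $v_1,\dots,v_s$ of its fraction field, we set
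\[
\cR(A;v_1,\dots,v_s):=\bigoplus_{m\in\Z^s}\{f\in A\mid v_j(f)\ge m_j\text{ for all }j\}\,t^m .
\]
On an affine space with coordinates $x_\gamma$, $\gamma\in\Gamma$, the \emph{monomial valuation} with weights $w\in\Q^\Gamma$ sends a polynomial to the smallest $w$-degree of its monomials.

We denote by $G$ a simple adjoint group, by $H\subset G$ a maximal torus, and by $\Mo(H)$, $\No(H)$ its lattices of characters and cocharacters. Thus $\No(H)$ consists of the linear forms that are integral on the roots. The homogeneous variety given by a nonempty set $J$ of nodes of the Dynkin diagram $\cD$ is written $\cD(J)$. Nodes are numbered as in Bourbaki, so that $\mathrm A_{n-1}(k)=\Gr(k,n)$.

\subsection{Mori dream spaces}

We call a normal projective variety $X$ a \emph{Mori dream space} (MDS) if its divisor class group and its Cox ring are finitely generated \cite{ADHL}. We do not ask for $\Q$-factoriality, so our negative results apply to small $\Q$-factorial modifications as well. When $\Cl(X)$ is finitely generated, $X$ is an MDS if and only if the algebra
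\[
\cS(X;D_1,\dots,D_N):=\bigoplus_{n\in\Z^N}\HH^0\Big(X,\sum_i n_iD_i\Big)
\]
is finitely generated for all prime divisors $D_1,\dots,D_N$. Its graded pieces are regarded as subspaces of $\C(X)$.

\begin{remark}\label{rem:gordan}
Let $S$ be a finitely generated $\Z^N$-graded algebra, and $\Omega\subset\Z^N\times\Z^q$ the set of lattice points of a rational polyhedral cone. Then $\bigoplus_{(n,u)\in\Omega}S_n$ is finitely generated. Indeed, choose homogeneous generators of $S\otimes\C[\Z^q]$. By Gordan's lemma, the monomials in them with degree in $\Omega$ form a finitely generated monoid.
\end{remark}

The next statement is a version for Weil divisors of a special case of Okawa's theorem \cite{Oka}.

\begin{lemma}\label{lem:image}
Let $f:X\to X'$ be a contraction, with $\Cl(X')$ finitely generated. If $X$ is an MDS, then so is $X'$.
\end{lemma}

\begin{proof}
Let $D'_1,\dots,D'_s$ be distinct prime divisors of $X'$. Let $D_1,\dots,D_N$ be the prime divisors of $X$ whose image is some $D'_j$ or has codimension at least two. A function with poles only along the $D_i$ is constant on the general fiber of $f$. It therefore lies in $\C(X')$, where it has poles only along the $D'_j$.

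If $f(D_i)=D'_j$, then $\ord_{D_i}$ restricts to $e_i\ord_{D'_j}$ for some $e_i>0$. Let $\Omega\subset\Z^N\times\Z^s$ be defined by the corresponding inequalities $n_i\le e_im_j$. Then $\cS(X';D'_1,\dots,D'_s)$ is a quotient of $\bigoplus_{(n,m)\in\Omega}\HH^0(X,\sum n_iD_i)$, and we conclude by Remark \ref{rem:gordan}.
\end{proof}

\subsection{Chow quotients and affine charts}\label{ssec:charts}

Let $F=G/P$. The \emph{normalized Chow quotient} $X(F)$ is the normalization of the closure, in the Chow variety of $F$, of the set of closures of general $H$-orbits. Its function field is $\C(F)^H$. It is rational, so its class group is finitely generated.

Let $y\in F$ be an $H$-fixed point, and let $\Gamma_y$ be the set of weights of the tangent space at $y$; these are roots of $G$. The set $U_y:=\{p\in F\mid y\in\overline{Hp}\}$ is open, and its complement is the zero set of an $H$-eigensection of an ample line bundle. It is an affine space, with coordinates $x_\gamma$, $\gamma\in\Gamma_y$, satisfying $x_\gamma(hp)=\gamma(h)x_\gamma(p)$. We call any such system \emph{equivariant}. One example is given by the \emph{exponential coordinates}, defined by $p=\exp(\sum x_\gamma E_\gamma)\,y$ for root vectors $E_\gamma$.

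Fix equivariant coordinates. We embed $\No(H)_\R$ in $\R^{\Gamma_y}$ by $\lambda\mapsto(\lambda(\gamma))_\gamma$, and write $[w]$ for the class of $w$ in $\R^{\Gamma_y}/\No(H)_\R$. For $S\subset\Gamma_y$, let $\tau_S$ be the cone of classes of nonnegative vectors supported on $S$. The \emph{quotient fan} $\Sigma_y$ is the fan in which the smallest cone containing $[w]$ is the intersection of all the $\tau_S$ containing $[w]$. Its toric variety $X_y$ is the \emph{combinatorial quotient} of $U_y$ \cite{KSZ}. We will use the following result, proved for $\mathrm A_3(1,2,3)$ in \cite[\S4]{BOS} and in general in \cite[Theorem 1.1 and \S3]{OS}.

\begin{theorem}\label{thm:charts}
The variety $X_y$ is projective. It is the normalized limit of the GIT quotients $\Proj\bigoplus_{m\geq 0}\C[U_y]_{m\chi}$, $\chi\in\Mo(H)$, and so does not depend on the coordinates. The natural birational map $X(F)\to X_y$ is a morphism, and $X(F)$ is the normalization of its image in $\prod_{y\in F^H}X_y$.
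\end{theorem}

\begin{lemma}\label{lem:subdiagram}
Let $\cD'$ be a connected subdiagram of $\cD$, and $J'$ a nonempty subset of $J\cap\cD'$. If $X(\cD(J))$ is an MDS, then so is $X(\cD'(J'))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:image}, it suffices to find a contraction between the two quotients. Push-forward of cycles gives a contraction $X(\cD(J))\to X(\cD(J'))$, see \cite[\S8.3]{BOS}. So we may assume $J=J'$.

Set $F=\cD(J)$, and let $\lambda$ be the sum of the fundamental coweights of the nodes outside $\cD'$. Then $F'=\cD'(J)$ is an extremal fixed component of $\lambda$ in $F$. Taking limits along $\lambda$ gives a dominant equivariant map $F\dashrightarrow F'$ whose general fibers are affine spaces. Hence $\C(X(F'))$ is algebraically closed in $\C(X(F))$, and we only need to check that $X(F)\dashrightarrow X(F')$ is a morphism.

At an $H$-fixed point $y\in F'$, the form $\lambda$ vanishes on the tangent weights of $F'$ and has constant nonzero sign on the others. Thus the functions on $U_y$ whose weight is killed by $\lambda$ are exactly the functions on $U_y\cap F'$. It follows that every GIT quotient of $U_y\cap F'$ is one of $U_y$, so $X_y$ maps to the combinatorial quotient of $U_y\cap F'$. We conclude by applying Theorem \ref{thm:charts} to $F$ and to $F'$.
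\end{proof}

\section{Boundary valuations}\label{sec:val}

In this section $F=G/P$ is arbitrary and $X=X(F)$. We translate the finite generation of the Cox ring of $X$ into a condition on a single chart.

\begin{definition}
A \emph{boundary valuation} of $F$ is an $H$-invariant valuation of $\C(F)$ whose restriction to $\C(X)$ is $c\ord_D$, for a prime divisor $D\subset X$ and a rational number $c\ge0$.
\end{definition}

\begin{remark}\label{rem:rays}
The monomial valuation of $U_y$ with weights $w$ restricts to the toric valuation of $X_y$ given by $[w]$. By Theorem \ref{thm:charts}, every prime divisor of $X_y$ has a strict transform in $X$. Hence we get a boundary valuation whenever $[w]$ is zero or spans a ray of $\Sigma_y$. This applies to the order along a coordinate hyperplane $x_\gamma=0$, because $\dim\tau_{\{\gamma\}}\le1$.
\end{remark}

\begin{proposition}\label{prop:rees}
Assume that $X$ is an MDS. Then $\cR(\C[U_y];v_1,\dots,v_s)$ is finitely generated for every $y\in F^H$ and all boundary valuations $v_1,\dots,v_s$.
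\end{proposition}

\begin{proof}
Let $U^\circ\subset U_y$ be the torus where no coordinate vanishes. It is enough to prove the statement for $\C[U^\circ]$. Indeed, we may then add the orders along the coordinate hyperplanes to the list, and take the part of degree zero with respect to them.

The quotient $X^\circ=U^\circ/H$ is the open torus of $X_y$. Its prime divisors are, by strict transform, all but finitely many of those of $X$. Choose prime divisors $D_1,\dots,D_N$ of $X$ that include these finitely many, and such that each $v_j$ restricts to $c_j\ord_{D_{i(j)}}$ for some index $i(j)$. Choose also a homomorphism $\chi\mapsto h_\chi$ sending $\chi\in\Mo(H)$ to a Laurent monomial of weight $\chi$. Let $\Omega\subset\Z^N\times\Mo(H)\times\Z^s$ be the set of triples $(n,\chi,m)$ such that
\[
n_i\le0\ \text{ if $D_i$ comes from $X^\circ$},\qquad v_j(h_\chi)-c_jn_{i(j)}\ge m_j\ \text{ for all }j.
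\]
We have a homomorphism
\[
\bigoplus_{(n,\chi,m)\in\Omega}\HH^0\Big(X,\sum n_iD_i\Big)\longrightarrow\cR(\C[U^\circ];v_1,\dots,v_s),\qquad\varphi\mapsto\varphi h_\chi t^m,
\]
whose source is finitely generated by Remark \ref{rem:gordan}. Since the $v_j$ are $H$-invariant, the target is spanned by its elements of the form $\varphi h_\chi t^m$, with $\varphi\in\C[X^\circ]$. Each of them is in the image, as one sees by taking $n_i=-\ord_{D_i}\varphi$.
\end{proof}

We now give two sources of rays. The first is the construction of a split of a point configuration, cf.\ \cite{HJ}.

\begin{lemma}\label{lem:split}
Let $\lambda\in\No(H)$ be nonzero, and assume that the weights in $\Gamma_y$ killed by $\lambda$ span the hyperplane $\lambda^\perp$. Then the monomial valuation of $U_y$ with weights $w_\gamma=\max(\lambda(\gamma),0)$ is a boundary valuation.
\end{lemma}

\begin{proof}
Let $S_+,S_-\subset\Gamma_y$ be the sets where $\lambda$ is positive and negative, respectively. Then $[w]=[w-\lambda]$ lies in $\tau_{S_+}\cap\tau_{S_-}$. Any class in this intersection has representatives $a_+,a_-$ supported on $S_+,S_-$. The difference $a_+-a_-\in\No(H)_\R$ vanishes on the weights killed by $\lambda$, so it is a multiple of $\lambda$. Hence $a_+$ is a multiple of $w$, and Remark \ref{rem:rays} applies.
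\end{proof}

\begin{lemma}\label{lem:lift}
Let $\Gamma'\subset\Gamma_y$, and let $\Sigma'$ be the quotient fan for the action of $H$ on the coordinate subspace $\C^{\Gamma'}\subset U_y$. Every $w'\in\Q^{\Gamma'}$ whose class spans a ray of $\Sigma'$ extends to some $w\in\Q^{\Gamma_y}$ whose class spans a ray of $\Sigma_y$.
\end{lemma}

\begin{proof}
Denote by $\tau'_S$, $S\subset\Gamma'$, the cones defining $\Sigma'$. For every $S$ with $[w']\in\tau'_S$, choose $\lambda_S\in\No(H)_\R$ such that $w'+\lambda_S|_{\Gamma'}$ is nonnegative and supported on $S$. Extend $w'$ to a vector $\widetilde w$ by a constant so large that all the $\widetilde w+\lambda_S$ are nonnegative.

The smallest cone $\tau\in\Sigma_y$ containing $[\widetilde w]$ is then contained in $\tau_{S\cup(\Gamma_y\setminus\Gamma')}$ for all these $S$. Therefore restriction to $\Gamma'$ maps $\tau$ onto $\bigcap\tau'_S=\R_{\ge0}[w']$. So some ray of $\tau$ maps onto this ray. We obtain $w$ by rescaling a generator and adding an element of $\No(H)_\Q$.
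\end{proof}

\section{Ten valuations and an elliptic curve}\label{sec:curve}

\begin{notation}\label{not:Y}
Let $W$ be a vector space with basis $\mathbf w_1,\dots,\mathbf w_6$, let $\varepsilon_1,\dots,\varepsilon_6$ be the corresponding weights of $\mathrm{SL}(W)$, and set $Y=\Gr(3,W)$. We write $W_I$ for the span of the $\mathbf w_i$, $i\in I$. The chart $V\subset Y$ centered at $y=W_{\{1,2,3\}}$ consists of the subspaces
\[
\Big\langle \mathbf w_j+\sum_{i=4}^6x_{ij}\mathbf w_i,\ j=1,2,3\Big\rangle .
\]
We view it as a space of $3\times3$ matrices, with rows indexed by $4,5,6$ and columns by $1,2,3$. The coordinate $x_{ij}$ has weight $\varepsilon_i-\varepsilon_j$. We consider the following ten valuations of $\C(Y)$.
\begin{itemize}
\item For $I\subset\{1,2,3\}$ with $|I|\ge2$, the multiplicity $v_I$ along the Schubert variety $Z_I=\{S\mid\dim (S\cap W_I)\ge|I|-1\}$. In $V$, this is the locus where the columns indexed by $I$ have rank at most one.
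\item For a bijection $\sigma:\{1,2,3\}\to\{4,5,6\}$, the monomial valuation $v_\sigma$ of $V$ whose weight vector $w_\sigma$ is $1$ on $x_{\sigma(1)2}$, $x_{\sigma(1)3}$, $x_{\sigma(2)3}$, and $0$ on the other coordinates.
\end{itemize}
\end{notation}

This section is devoted to the proof of the following statement.

\begin{proposition}\label{prop:notfg}
The algebra $\cR_Y:=\cR(\C[V];(v_I)_I,(v_\sigma)_\sigma)$ is not finitely generated.
\end{proposition}

The ten valuations correspond to rays of the tropical Grassmannian described in \cite{SS}. We will not need that description, but only the next fact.

\begin{lemma}\label{lem:ray}
The class of $w_\sigma$ spans a ray of the quotient fan of $V$.
\end{lemma}

\begin{proof}
Permuting rows, we may assume that $\sigma(j)=j+3$. Classes are taken modulo addition of constants to rows and columns, so the nonzero class $[w_\sigma]$ is represented by each of
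\[
\begin{pmatrix}0&1&1\\0&0&1\\0&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&0\\1&0&1\\1&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\0&0&0\\1&1&0\end{pmatrix}.
\]
The cones $\tau_S$ given by their supports lie, respectively, in the hyperplanes
\[
w_{51}+w_{62}=w_{52}+w_{61},\quad w_{42}+w_{63}=w_{43}+w_{62},\quad w_{41}+w_{53}=w_{43}+w_{51}.
\]
These are three independent conditions on a four-dimensional space.
\end{proof}

\subsection{The curve}

\begin{construction}\label{cons:curve}
Let $V^\circ\subset V$ be the set of matrices with nonzero entries, and $X^\circ$ its quotient by rescaling of rows and columns. For $j\in\Z/3\Z$, divide the $(j+1)$-st column by the $j$-th one, entry by entry. Rescale the result to the form
\[
u_j=(1,\ 1+s_j,\ 1+c_js_j).
\]
Then $X^\circ$ is the four-dimensional torus $\{u_1u_2u_3=1\}$, and the $s_j$, $c_j$ are rational functions on it. Each $s_j$ is a $2\times2$ minor times a Laurent monomial. The ring $A:=\C[X^\circ][(s_1s_2s_3)^{-1}]$ is generated by the $c_j$ and the $s_j^{\pm1}$, with relations
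\begin{equation}\label{eq:curve}
\prod_{j=1}^3(1+s_j)=1,\qquad\prod_{j=1}^3(1+c_js_j)=1 .
\end{equation}
Let $K$ be the field of rational functions in three variables $c_1,c_2,c_3$. Let $C\subset(\PP^1_K)^3$ be the subscheme obtained by homogenizing \eqref{eq:curve} in each $s_j$. That is, setting $\ell_{4j}=z_j$, $\ell_{5j}=z_j+s_j$ and $\ell_{6j}=z_j+c_js_j$, it is given by
\begin{equation}\label{eq:hom}
\ell_{41}\ell_{42}\ell_{43}=\ell_{51}\ell_{52}\ell_{53}=\ell_{61}\ell_{62}\ell_{63}.
\end{equation}
The open subset of $C$ where no $s_j$ is $0$ or $\infty$ is $C^\circ:=\Spec(A\otimes_{\C[c_1,c_2,c_3]}K)$.
\end{construction}

\begin{lemma}\label{lem:curve}
The scheme $C$ is a smooth curve of genus one over $K$, with function field $\C(X^\circ)$. The set $C\setminus C^\circ$ consists of ten $K$-rational points, and the orders at these points are the restrictions of the $v_I$ and the $v_\sigma$.
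\end{lemma}

\begin{proof}
Every component of $C$ has dimension at least one. We first list the points outside $C^\circ$.

If some $z_j$ vanishes, then so do the three products in \eqref{eq:hom}. For fixed $j$ the three forms $\ell_{ij}$ have distinct zeros, so there is a bijection $\sigma$ with $\ell_{\sigma(j)j}=0$ for all $j$. This gives six rational points $P_\sigma$. By \eqref{eq:hom}, the three forms $\ell_{\sigma(j)j}$ agree up to units at $P_\sigma$. Hence $C$ is a smooth curve there, and each of them is a local parameter.

If $s_1=0$, then \eqref{eq:curve} becomes
\begin{equation}\label{eq:Q}
s_3=-\frac{s_2}{1+s_2},\qquad s_2\big((c_2-c_3)+c_2(1-c_3)s_2\big)=0 .
\end{equation}
This defines two reduced rational points: the origin $O$, and a point $Q_1$ with $s_2s_3\neq0$. So $C$ is a smooth curve at both, with local parameter $s_1$. In the same way we get points $Q_2$, $Q_3$.

It follows that $C^\circ$ is not empty, so the $c_j$ are algebraically independent in $A$. Thus $C^\circ$ is the generic fiber of a dominant morphism from the smooth fourfold $\Spec A$ to $\C^3$. Hence $C$ is a smooth curve with function field $\C(X^\circ)$. It is a complete intersection of two divisors of type $(1,1,1)$, so it is geometrically connected, and has genus one by adjunction.

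It remains to identify the valuations. The loci $Z_I$ meet $V^\circ$, and $V^\circ\to X^\circ$ is smooth. Hence $v_{\{1,2\}}$ and $v_{\{1,2,3\}}$ restrict to the multiplicities on $X^\circ$ along $\{u_1=1\}$ and at the identity. The ideals of these loci are $(s_1,c_1s_1)$ and $(s_1,c_1s_1,s_2,c_2s_2)$. Therefore the two restrictions are the $s_1$-adic valuations of
\[
\C(c_1,c_2,s_2)(s_1)\qquad\text{and}\qquad\C(c_1,c_2,s_2/s_1)(s_1).
\]
The value of $s_2$ at $Q_1$ is $(c_3-c_2)/(c_2(1-c_3))$. The value of $s_2/s_1$ at $O$, computed from the linear terms of \eqref{eq:curve}, is $(c_1-c_3)/(c_3-c_2)$. Both are transcendental over $\C(c_1,c_2)$, so the two valuations are $\ord_{Q_1}$ and $\ord_O$. The points $Q_2,Q_3$ are treated by symmetry.

Finally, a point of $X^\circ$ is represented by the matrix with columns $(1,1,1)$, $(\ell_{i1})_i$, $(\ell_{i1}\ell_{i2})_i$. The orders of its entries at $P_\sigma$ are given by $w_\sigma$, so $\ord_{P_\sigma}$ and $v_\sigma$ agree on the characters of $X^\circ$. The characters of order zero form a lattice of rank three. For each $j$ this lattice contains the ratio of the two forms $\ell_{ij}$ with $i\ne\sigma(j)$, whose value at $P_\sigma$ is a nonconstant function of $c_j$. So the values at $P_\sigma$ of a basis of the lattice are algebraically independent. Hence the terms of lowest order of a Laurent polynomial cannot cancel, and $\ord_{P_\sigma}$ is the restriction of $v_\sigma$.
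\end{proof}

\subsection{A point of infinite order}

\begin{lemma}\label{lem:nontorsion}
The class of $Q_1-O$ in $\Pic(C)$ has infinite order.
\end{lemma}

\begin{proof}
Let $R\subset K$ be the local ring of the divisor $c_2=c_3$, and $\mathcal C\subset(\PP^1_R)^3$ the closure of $C$. The Jacobian matrix of \eqref{eq:curve} at the origin has rows $(1,1,1)$ and $(c_1,c_2,c_3)$. It has rank two over the residue field of $R$, so $\mathcal C$ is smooth over $R$ along the section $O$. By \eqref{eq:Q}, the section $Q_1$ meets $O$ in the special fiber.

Resolve the singularities of $\mathcal C$ without changing its regular locus. The resulting surface dominates the minimal regular model of $C$, so the two sections meet in that model too. They lie in its smooth locus, which is the N\'eron model of the elliptic curve $(C,O)$ \cite[\S1.5]{BLR}. The residue characteristic is zero, so for every $m\geq 1$ the $m$-torsion subscheme of the N\'eron model is \'etale and separated over $R$ \cite[\S7.3]{BLR}. Two sections of such a scheme that meet are equal. As $Q_1\ne O$, the point $Q_1$ is not torsion.
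\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:notfg}]
Write $v=(v_1,\dots,v_{10})$ for the ten valuations, and $p_1,\dots,p_{10}$ for the corresponding points of $C$. Suppose that $\cR_Y$ is finitely generated.

For $0\neq f\in\C[V]$, inverting the element $ft^{v(f)}$ of $\cR_Y$ gives $\cR(\C[V][f^{-1}];v)$. Let $f$ be the product of the nine coordinates and of the three minors appearing in the $s_j$. Taking torus invariants, we get that $\cR(A;v)$ is finitely generated. The ten valuations are trivial on $K$, so
\[
\cR(A;v)\otimes_{\C[c_1,c_2,c_3]}K=\bigoplus_{m\in\Z^{10}}\HH^0\Big(C,-\sum m_jp_j\Big)
\]
is a finitely generated $K$-algebra. By Remark \ref{rem:gordan}, so is the domain
\[
\bigoplus_{(a,b)\in\Z^2}\HH^0\big(C,aO+b(Q_1-O)\big).
\]
By Riemann--Roch and Lemma \ref{lem:nontorsion}, the degrees of its nonzero pieces form the monoid $\{a>0\}\cup\{(0,0)\}$. This monoid is not finitely generated, since every $(1,b)$ is indecomposable in it. This is a contradiction.
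\end{proof}

\section{Lifting the valuations}\label{sec:crit}

In this section we work in the following situation.

\begin{setup}\label{setup}
Let $F=G/P$, and let $L\subset G$ be a subgroup of type $\mathrm A_5$ generated by root subgroups. Let $y\in F^H$ be a point whose $L$-orbit is isomorphic to $\Gr(3,6)$. We identify this orbit with $Y$, as in Notation \ref{not:Y}, so that $Y\cap U_y=V$. We fix equivariant coordinates on $U_y$ in which $V$ is a coordinate subspace, and which include nine functions $x_{ij}$ extending the matrix entries. Exponential coordinates are one such choice. In this way $\C[V]$ is both a quotient and a subring of $\C[U_y]$.
\end{setup}

For each $I\subset\{1,2,3\}$ with $|I|\ge2$ we choose $i_0\in I$, and consider the fixed point $y_I:=W_{\{1,2,3,4\}\setminus\{i_0\}}\in Y$. On $U_{y_I}$ we use exponential coordinates $x'_\gamma$. Given $\lambda\in\No(H)$, we set
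\[
F_\lambda:=\{x'_\gamma=0\text{ whenever }\lambda(\gamma)>0\}\subset U_{y_I}.
\]
Every $H$-eigenfunction on $U_{y_I}$ whose weight is positive on $\lambda$ vanishes on $F_\lambda$.

\begin{definition}\label{def:adapted}
A cocharacter $\lambda\in\No(H)$ is \emph{adapted to $I$} if:
\begin{enumerate}
\item[(a)] there is $\kappa\in\Q$ such that $\lambda(\varepsilon_i)=\kappa-1$ for $i\in I$, and $\lambda(\varepsilon_i)=\kappa$ for $i\notin I$;
\item[(b)] the weights in $\Gamma_{y_I}$ killed by $\lambda$ span $\lambda^\perp$;
\item[(c)] the $2\times2$ minors of $(x_{ij})$ with columns in $I$ vanish on $F_\lambda\cap U_y$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:a}
Assume (a). The tangent weights of $Y$ at $y_I$ that are positive on $\lambda$ are the $\varepsilon_r-\varepsilon_i$ with $r\in\{5,6\}$ and $i\in I\setminus\{i_0\}$, and $\lambda$ equals $1$ on them. The vanishing of the corresponding coordinates defines $Z_I$, so $F_\lambda\cap Y=Z_I\cap U_{y_I}$. The tangent weights of $Y$ at $y_I$ killed by $\lambda$ span a space of dimension $(|I|-1)+(5-|I|)=4$.
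\end{remark}

\begin{proposition}\label{prop:criterion}
In the situation of Setup \ref{setup}, assume that there is an adapted cocharacter for each $I$. Then $X(F)$ is not an MDS.
\end{proposition}

\begin{proof}
For each of the ten valuations $v$ we will find a boundary valuation $\tilde v$ of $F$ such that
\begin{equation}\label{eq:retract}
v(g|_V)\ge\tilde v(g)\ \text{ for }g\in\C[U_y],\qquad\tilde v(f)\ge v(f)\ \text{ for }f\in\C[V].
\end{equation}
By the first inequality, restriction to $V$ defines a homomorphism $\cR(\C[U_y];(\tilde v))\to\cR_Y$. By the second one, it is surjective. The statement then follows from Propositions \ref{prop:rees} and \ref{prop:notfg}.

\medskip
\noindent{\bf Step 1:} The valuations $v_\sigma$.

The torus $H$ acts on $V$ through the full torus of row and column rescalings. By Lemmas \ref{lem:ray} and \ref{lem:lift}, the vector $w_\sigma$ extends to a vector whose class spans a ray of $\Sigma_y$. The associated monomial valuation is a boundary valuation, and it satisfies \eqref{eq:retract}.

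\medskip
\noindent{\bf Step 2:} The valuations $v_I$.

Let $\lambda$ be adapted to $I$, and let $\tilde v$ be the monomial valuation of $U_{y_I}$ with weights $\max(\lambda(\gamma),0)$. It is a boundary valuation by (b) and Lemma \ref{lem:split}. The set $Y\cap U_{y_I}$ is a coordinate subspace, on which the same weights define $v_I$ by Remark \ref{rem:a}. Hence
\[
0\le\tilde v(h)\le v_I(h|_Y)\qquad\text{for }h\in\C[U_{y_I}].
\]
Let $\theta\in\C[U_{y_I}]$ be an equation of $U_{y_I}\setminus U_y$. Since $Z_I$ meets $U_y$, we have $v_I(\theta|_Y)=0$, and so $\tilde v(\theta)=0$. Every $g\in\C[U_y]$ can be written as $h/\theta^k$ with $h\in\C[U_{y_I}]$. Therefore
\begin{equation}\label{eq:ineq}
0\le\tilde v(g)\le v_I(g|_V)\qquad\text{for }g\in\C[U_y].
\end{equation}
Moreover, if $g$ vanishes on $F_\lambda\cap U_y$, which is dense in $F_\lambda$, then $h$ vanishes on $F_\lambda$, and so $\tilde v(g)\ge1$. By (c), this gives $\tilde v\ge1$ on the ideal $\mathfrak a\subset\C[V]$ generated by the $2\times 2$ minors with columns in $I$.

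Set $x=x_{4i_0}$. By \eqref{eq:ineq} we have $\tilde v(x)=0$. On the open set $\{x\ne0\}\subset V$, the variety $Z_I$ is smooth, with ideal $\mathfrak a$. So if $f\in\C[V]$ has $v_I(f)=m$, then $x^kf\in\mathfrak a^m$ for some $k$. Hence $\tilde v(f)\ge m$, which completes the proof of \eqref{eq:retract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
For $F=Y$, condition (a) determines $\lambda$, and (b), (c) hold by Remark \ref{rem:a}. So $X(3,6)$ is not an MDS. If $3\le k\le n-3$, the marked diagram $\mathrm A_{n-1}(k)$ contains $\mathrm A_5(3)$, and Lemma \ref{lem:subdiagram} applies. In the remaining cases $X(k,n)\simeq\Mbar_{0,n}$ \cite{Kap}, which is an MDS exactly when $n\le6$ \cite{HK,Cas,Braun}.
\end{proof}

\begin{remark}
The proof shows that every closed point of $C$ corresponds to a prime divisor of $X(3,6)$. So there is a surjection $\Cl(X(3,6))\to\Pic(C)$ mapping the effective classes onto the effective classes. By Lemma \ref{lem:nontorsion}, the cone of effective Weil divisors of $X(3,6)$ is therefore not finitely generated.
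\end{remark}

\section{Varieties of rank at least seven}\label{sec:class}

We now construct adapted cocharacters for the varieties that are not covered by Lemma \ref{lem:subdiagram}.

\subsection{Isotropic Grassmannians}

\begin{proposition}\label{prop:classical}
Let $F$ be a connected component of the variety of isotropic $k$-dimensional subspaces for a nondegenerate symmetric or skew-symmetric form. If $k\ge6$, then $X(F)$ is not an MDS.
\end{proposition}

\begin{proof}
Choose a basis of eigenvectors for the maximal torus, consisting of hyperbolic pairs $e_i,f_i$, $1\leq i\leq n$, and of one more vector in type $\mathrm B$. We may assume that $y=\langle e_1,\dots,e_k\rangle\in F$. The isotropic subspace $W=\langle e_1,e_2,e_3,f_4,f_5,f_6\rangle$ is dual to $W^*=\langle f_1,f_2,f_3,e_4,e_5,e_6\rangle$. The orbit of $y$ under $\mathrm{SL}(W)$ is
\[
Y=\{S\oplus S^\perp\oplus\langle e_7,\dots,e_k\rangle\mid S\in\Gr(3,W)\},
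\]
where $S^\perp\subset W^*$ is the annihilator of $S$.

A subspace $\Lambda\in U_y$ has a unique basis of the form
\[
e_j+a_j+\sum_{i=1}^kb_{ij}f_i,\qquad j=1,\dots,k,
\]
with $a_j$ orthogonal to $e_1,f_1,\dots,e_k,f_k$. Take the components of the $a_j$ and the $b_{ij}$ with $i>j$, together with the $b_{ii}$ in the symplectic case. These are equivariant coordinates, as isotropy determines the other $b_{ij}$. They are as in Setup \ref{setup}, with $x_{ij}=b_{ij}$ for $i\in\{4,5,6\}$ and $j\in\{1,2,3\}$.

Given $I$, let $\lambda$ have weight $-1$ on $e_i$ and $1$ on $f_i$ for $i\in I$, and weight $0$ on the other basis vectors. Condition (a) is clear.

The centralizer of $\lambda$ has two simple factors. One is of type $\mathrm A_{|I|-1}$. The other is the symplectic or orthogonal group of the space of weight $0$, which has rank $n-|I|\ge3$. Neither fixes $y_I$, since $y_I$ meets $W_I$ in a hyperplane, and the space of weight $0$ in a nonzero isotropic subspace. The tangent weights at a fixed point of a nontrivial homogeneous variety of a simple group span its root space. This gives (b).

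Finally, let $\Lambda\in F_\lambda\cap U_y$, and write $\Lambda$ as a graph over $y_I$. For $i\in I\setminus\{i_0\}$, consider the vector of $\Lambda$ lying over $e_i$. Its coefficients along basis vectors outside $W_I$ are eigenfunctions on $U_{y_I}$ whose weights are positive on $\lambda$, so they vanish. Hence $\dim(\Lambda\cap W_I)\ge|I|-1$. Every vector $\sum_{j\in I}t_je_j$ of $\Lambda$ satisfies $\sum_{j\in I} t_jb_{ij}=0$ for all $i$. So the columns of $(x_{ij})$ indexed by $I$ have rank at most one, which is (c).
\end{proof}

\subsection{Exceptional varieties}

\begin{proposition}\label{prop:exceptional}
If $F$ is $\mathrm E_6(2)$, $\mathrm E_7(1)$, $\mathrm E_7(7)$ or $\mathrm E_8(8)$, then $X(F)$ is not an MDS.
\end{proposition}

\begin{proof}
We use the subsystem $\mathrm A_5+\mathrm A_2+\mathrm A_1$ of $\mathrm E_8$, with roots of square length $2$. Denote the weights of the standard representations of the three factors by $\varepsilon_1,\dots,\varepsilon_6$, by $\eta_1,\eta_2,\eta_3$, and by $\pm\delta$. The roots of $\mathrm E_8$ are
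\begin{gather*}
\varepsilon_i-\varepsilon_j,\qquad\eta_a-\eta_b,\qquad\pm2\delta,\\
\varepsilon_i+\varepsilon_j+\varepsilon_k\pm\delta,\qquad\pm(\varepsilon_i+\eta_a)\pm\delta,\qquad\pm(\varepsilon_i+\varepsilon_j-\eta_a),
\end{gather*}
with $i,j,k$ distinct and $a\ne b$. We realize the root system of $G$ as in the table below. We identify the fixed points of $F$ with their weights in the minimal embedding. For the three adjoint varieties these are the roots of $G$. For $\mathrm E_7(7)$ they are the $56$ vectors $\varepsilon_i+\varepsilon_j+\varepsilon_k$ and $\pm(\varepsilon_i+\eta_a)$. The last column of the table refers to the roots
\begin{gather*}
\rho_1=\varepsilon_5+\varepsilon_6-\eta_2,\qquad\rho_2=\varepsilon_5+\varepsilon_6-\eta_3,\\
\rho_3=-\varepsilon_4-\eta_1-\delta,\qquad\rho_4=\varepsilon_4+\varepsilon_5+\varepsilon_6-\delta.
\end{gather*}

\begin{center}
\renewcommand{\arraystretch}{1.2}
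\begin{tabular}{|c||c|c|c|}
\hline
$F$&Roots of $G$&$y$&Extra weights\\\hline\hline
$\mathrm E_6(2)$&orthogonal to $\eta_1,\eta_2,\eta_3$&$\varepsilon_1+\varepsilon_2+\varepsilon_3+\delta$&$\rho_4$\\\hline
$\mathrm E_7(1)$&orthogonal to $\eta_2-\eta_3$&$\varepsilon_1+\varepsilon_2+\varepsilon_3+\delta$&$\rho_3,\rho_4$\\\hline
$\mathrm E_7(7)$&orthogonal to $\delta$&$\varepsilon_1+\varepsilon_2+\varepsilon_3$&$\rho_1,\rho_2$\\\hline
$\mathrm E_8(8)$&all&$\varepsilon_1+\varepsilon_2+\varepsilon_3+\delta$&$\rho_1,\rho_2,\rho_4$\\\hline
\end{tabular}
\end{center}
\smallskip

In each case the orbit of $y$ under the group $L$ with roots $\varepsilon_i-\varepsilon_j$ is $\Gr(3,6)$, in its Pl\"ucker embedding. We use exponential coordinates on $U_y$. The tangent weights at a fixed point $\nu$ are the roots $\gamma$ of $G$ with $(\gamma,\nu)<0$.

Given $I$, set $\kappa=|I|/6$. Define $\lambda$ on the $\varepsilon_i$ by condition (a), and put
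\[
\lambda(\eta_1)=-4\kappa,\qquad\lambda(\eta_2)=\lambda(\eta_3)=2\kappa,\qquad\lambda(\delta)=3\kappa .
\]
Since $6\kappa\in\Z$, this form is integral on all the roots listed above, so it restricts to an element of $\No(H)$. The extra weights $\rho$ of the table are roots of $G$ with $\lambda(\rho)=0$ and $(\rho,y_I)=-1$. They form a basis of $\Mo(H)_\R$ modulo the span of the $\varepsilon_i$. Together with Remark \ref{rem:a}, this proves (b).

To prove (c), let $\Delta$ be a $2\times2$ minor with columns in $I$. Let $c\in\{1,2,3\}$ be the omitted column and $d\in\{4,5,6\}$ the omitted row. The weight of $\Delta$ is $\bar y-y$ for a fixed point $\bar y\in Y$, and
\[
\lambda(y)=\lambda(y_I)-1,\qquad\lambda(\bar y)=\lambda(y_I)+1 .
\]
Let $p_\nu$ be the homogeneous coordinate of $F$ corresponding to a fixed point $\nu$. The function $p_\nu/p_{y_I}$ has weight $\nu-y_I$, so $p_\nu$ vanishes on $F_\lambda$ whenever $\lambda(\nu)>\lambda(y_I)$.

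We now express $\Delta$ in terms of the $p_\nu$. Every $\gamma\in\Gamma_y$ has $(\gamma,y)\le-1$. If equality holds, then $\gamma$ is not a sum of several elements of $\Gamma_y$, so $x_\gamma$ is a constant multiple of $p_{y+\gamma}/p_y$. Next, $\bar y-y$ is not a root, and $(\bar y-y,y)=-2$. Hence $p_{\bar y}/p_y$ is a linear combination of products $x_\gamma x_{\gamma'}$ with $\gamma+\gamma'=\bar y-y$ and $(\gamma,y)=(\gamma',y)=-1$. In each product, either both or neither of $\gamma,\gamma'$ are roots of $L$. Restricting to $Y$, we see that the terms of the first kind add up to a nonzero multiple of $\Delta$. Therefore $p_y^2\Delta$ is a linear combination of $p_yp_{\bar y}$ and of the products
\[
p_\nu p_{\nu'},\qquad\nu,\nu'\in F^H\setminus Y,\quad\nu+\nu'=y+\bar y .
\]
The coordinate $p_{\bar y}$ vanishes on $F_\lambda$. Since $\lambda(\nu)+\lambda(\nu')=2\lambda(y_I)$, it remains to show that $\lambda(\nu)\ne\lambda(\nu')$ for all these pairs.

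In the adjoint cases $y+\bar y=\varepsilon_c-\varepsilon_d+2\delta$, and the list of roots shows that the pairs are among
\[
\{\varepsilon_c+\eta_a+\delta,\ -\varepsilon_d-\eta_a+\delta\},\qquad\{2\delta,\ \varepsilon_c-\varepsilon_d\}.
\]
For $\mathrm E_7(7)$ only the pairs of the first form occur, with $\delta$ deleted. Put $e=1$ if $c\in I$, and $e=0$ otherwise. Then
\[
\lambda(\varepsilon_c+\varepsilon_d+2\eta_a)=\pm|I|-e,\qquad\lambda(2\delta-\varepsilon_c+\varepsilon_d)=|I|+e .
\]
These numbers are nonzero because $|I|\ge2$. So $\lambda$ is adapted to $I$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The normalized Chow quotient of a projective space by a subtorus of its diagonal torus is toric \cite{KSZ}. Those of quadrics and of $\PP(T_{\PP^n})$ by the maximal torus are projective spaces \cite[\S4]{OS}. So (3) implies (2). Also (2) implies (1), since the Cox ring of a projective toric variety is a polynomial ring.

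Assume now that $X(\cD(J))$ is an MDS, where $\cD$ has rank $n\ge7$. We claim that no node of $J$ is an interior node of a subdiagram of type $\mathrm A_m$, $m\ge6$. Otherwise, up to reversing the numbering, the marked diagram would contain $\mathrm A_5(3)$ or $\mathrm A_6(2)$. By Lemma \ref{lem:subdiagram}, either $X(3,6)$ or $\Mbar_{0,7}$ would be an MDS. The first is excluded by Theorem \ref{thm:grass}, and the second by \cite[Theorem~1]{Braun}.

We go through the types, applying Lemma \ref{lem:subdiagram} to one node of $J$ at a time.
\begin{itemize}
\item In type $\mathrm A_n$, the claim gives $J\subset\{1,n\}$.
\item In types $\mathrm B_n$, $\mathrm C_n$, $\mathrm D_n$, the claim for the chain $1,\dots,n-1$ excludes the nodes $2,\dots,n-2$. The nodes $n-1$ and $n$ correspond to isotropic subspaces of dimension at least six, and are excluded by Proposition \ref{prop:classical}. Hence $J=\{1\}$.
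\item In types $\mathrm E_7$, $\mathrm E_8$, the claim for the chain $1,3,4,\dots,n$ excludes the nodes $3,\dots,n-1$. The nodes $1$, $2$ and $n$ give the marked subdiagrams $\mathrm E_7(1)$, $\mathrm E_6(2)$ and $\mathrm E_n(n)$, and are excluded by Proposition \ref{prop:exceptional}. So these types do not occur.
\end{itemize}
Thus (1) implies (3).
\end{proof}

\end{document}
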